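\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{num}[tm]{}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\tw}[2]{#1\langle #2\rangle}

\begin{document}

\title{Torsion in the cohomology of projective manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in every dimension, Poincar\'e duality is the only constraint on the torsion subgroups of the integral cohomology groups of a complex projective manifold.
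\end{abstract}

\tableofcontents

\section{Introduction, notation, basic constructions, statements}

\subsection{Introduction}

Let $X$ be a closed connected oriented manifold of real dimension $2n$, and let $T^k(X)$ be the torsion subgroup of $H^k(X,\Z)$. Then $T^0(X)=T^1(X)=0$ and $T^k(X)\cong T^{2n+1-k}(X)$, so the torsion is determined by the list $T^2(X),\dots,T^n(X)$. Which lists occur when $X$ is a smooth complex projective variety? This is the torsion part of the construction problem, which asks for the topological and Hodge-theoretic invariants that are realized by projective manifolds. See \cite{Si04} for that problem in general, and \cite{Sc15,PS19} for the case of Hodge numbers.

Theorem \ref{main} answers the question: every list of finite abelian groups occurs, in every dimension, and with any even first Betti number. In particular, the torsion subgroups obey no analogue of the hard Lefschetz theorem.

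There are many examples of torsion in a given degree. Serre \cite{Se58} showed that every finite group is the fundamental group of a projective manifold, so that $T^2$ is arbitrary. Atiyah and Hirzebruch \cite{AH62} used his varieties to produce torsion in higher degrees. Artin and Mumford \cite{AM72} found unirational threefolds with $T^3\neq0$, and Ottem and Rennemo \cite{OR24} found Fano manifolds with $T^3\neq 0$. The difficulty in prescribing the whole list is to make torsion \emph{vanish}. Below the middle degree, the cohomology of Serre's variety for a group $G$ is $H^*(BG,\Z)[h]$ with $\deg h=2$. Torsion in degree $k$ is therefore repeated in the degrees $k+2,k+4,\dots$, up to the middle. The same repetition takes place when one multiplies by a projective space, or blows up a center of large codimension.

The main new tool is Proposition \ref{raise}, which raises the dimension of a variety $Y$ without repeating its torsion. It applies when the torsion of $Y$ disappears in suitable finite \'etale covers. We replace $Y\times\PP^M$ by a bundle with fiber a product of projective spaces, whose factors are permuted by the monodromy. The direct image of the constant sheaf splits over $\Z$, and in a large range of degrees all of its summands but one come from covers without torsion. We then alternate this operation with hyperplane sections. A section of dimension $N$ with $T^N=0$ also has $T^{N+1}=0$, by duality, so each round extends the range of vanishing (Corollary \ref{resize}). The required groups are inserted one degree at a time: by means of abelian varieties in degree two, of toric fibrations in degree three, and of blow-ups in the higher degrees.

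\subsection{Notation}

We work over the complex numbers, with the classical topology. From now on, a \emph{manifold} is a smooth connected projective variety. A \emph{cover} is a finite \'etale surjection, and its domain may be disconnected. Homology and cohomology have integer coefficients, unless a local system is indicated.

We write $T^k(X)$ for the torsion subgroup of $H^k(X)$. It is isomorphic to the torsion subgroup of $H_{k-1}(X)$. In particular, $T^2(X)$ depends only on $\pi_1(X)$. We say that $X$ is \emph{torsion free} if $T^k(X)=0$ for every $k$.

Groups act on varieties algebraically, and through finite quotients. A \emph{lattice} for a finite group $H$ is a $\Z[H]$-module that is free of finite rank over $\Z$. It is a \emph{permutation lattice} if it has a basis permuted by $H$. The coinvariants of a module $N$ under a group $K$ are denoted by $N_K$.

A \emph{flat manifold} is a quotient $S=B/G$, where $B$ is an abelian variety of positive dimension and $G$ is a finite group acting freely on the variety $B$. The group $\pi_1(S)$ contains $\pi_1(B)$ as a normal subgroup of finite index. It has no elements of finite order other than the identity, because it acts freely by affine maps on the universal cover of $B$.

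\subsection{Some basic constructions}\label{basic}

We collect the known facts that are used in the proofs.

\begin{num}\label{lef}
{\bf Duality and hyperplane sections.}
If $X$ is a manifold of dimension $N$, then
\begin{equation}\label{dual}
T^k(X)\cong T^{2N+1-k}(X).
\end{equation}
Let $X$ have dimension $N\ge2$, and be obtained from a manifold $W$ by passing repeatedly to a smooth ample divisor. By the Lefschetz theorem \cite[\S7]{Mi63}, the inclusion induces isomorphisms on $\pi_1$ and on $H_i$ for $i<N$. Hence $T^k(X)\cong T^k(W)$ for every $k\le N$, the case $k=N$ included.
\end{num}

\begin{num}\label{blow}
{\bf Blow-ups.}
Let $W'$ be the blow-up of a smooth projective variety $W$ along a smooth closed subvariety $Z$ of pure codimension $c\ge2$. The fundamental group is unchanged, and \cite[Theorem 7.31]{Vo02}
\begin{equation}\label{blowup}
H^k(W')\cong H^k(W)\oplus\bigoplus_{i=1}^{c-1}H^{k-2i}(Z).
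\end{equation}
\end{num}

\begin{num}\label{assoc}
{\bf Associated bundles.}
Let $Y$ and $F$ be manifolds, and let $\pi_1(Y)$ act on $F$ through the group $\Gamma$ of a Galois cover $\widetilde Y\to Y$. Then
\[
\tw{Y}{F}:=(\widetilde Y\times F)/\Gamma
\]
is a manifold, and it is a fiber bundle over $Y$ with fiber $F$. If $F$ is simply connected, then $\pi_1(\tw{Y}{F})=\pi_1(Y)$. A fixed point in $F$ gives a section of the bundle. In that case the fundamental group is a semidirect product, and
\begin{equation}\label{hone}
H_1(\tw{Y}{F})\cong H_1(Y)\oplus H_1(F)_{\pi_1(Y)}.
\end{equation}
\end{num}

\begin{num}\label{induction}
{\bf Induced actions.}
Let $\Pi_0\subseteq\Pi$ be a subgroup of finite index that acts on a manifold $F_0$. The set $F=\Ind_{\Pi_0}^{\Pi}F_0$ of $\Pi_0$-equivariant maps $\Pi\to F_0$ is a product of $[\Pi:\Pi_0]$ copies of $F_0$, and $\Pi$ acts on it. It has a fixed point if $F_0$ has one. The $\Pi$-module $H_1(F)$ is induced from $H_1(F_0)$, so that $H_1(F)_\Pi=H_1(F_0)_{\Pi_0}$.

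If $F_0$ is simply connected, then $H^2(F)$ is induced from $H^2(F_0)$. If, moreover, $\Pi=\pi_1(Y)$ and $Y_0\to Y$ is the cover with group $\Pi_0$, then Shapiro's lemma gives
\begin{equation}\label{shapiro}
H^i\bigl(Y;H^2(F)\bigr)\cong H^i\bigl(Y_0;H^2(F_0)\bigr).
\end{equation}
\end{num}

\begin{num}\label{sb}
{\bf Severi--Brauer schemes.}
Let $Y$ be a manifold and let $\alpha\in T^3(Y)$. There is a smooth projective map $P\to Y$, whose fibers are projective spaces of positive dimension, such that $\alpha$ pulls back to zero in $H^3(P)$.

Indeed, $\alpha$ is the Bockstein of a class $\beta\in H^2(Y;\mu_m)$, for some $m$. By Gabber's theorem \cite[Chapter 4]{CS21}, the image of $\beta$ in $H^2_{\text{\'et}}(Y;\mathbb G_m)$ is the class of an Azumaya algebra. This algebra splits on its Severi--Brauer scheme $P$. By the Kummer sequence, the pull-back of $\beta$ to $P$ is the reduction of a first Chern class, so its Bockstein is zero.
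\end{num}

\begin{num}\label{toric}
{\bf Equivariant toric varieties.}
Let $M$ be a lattice for a finite group $H$. The dual lattice carries an $H$-invariant smooth projective fan \cite{CHS05}. The group $H$ acts on the associated toric manifold $F$, and fixes the identity of the torus. This manifold is simply connected and torsion free, and has no odd cohomology. There is an exact sequence of $H$-lattices
\begin{equation}\label{pic}
0\longrightarrow M\longrightarrow P'\longrightarrow H^2(F)\longrightarrow0,
\end{equation}
where $P'$ is the permutation lattice on the rays of the fan \cite[\S\S3.2, 3.4, 5.2]{Fu93}.
\end{num}

\subsection{The realization theorem}

\begin{tm}\label{main}
{\rm({\bf Realization of torsion})} Let $n\ge2$, and let $A_2,\dots,A_n$ be finite abelian groups.
\begin{enumerate}
\item[\rm a)] For every $q\ge0$ there is a smooth connected complex projective variety $X$ of dimension $n$, with ample canonical bundle, such that $b_1(X)=2q$ and
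\[
T^k(X)\cong A_k\qquad(2\le k\le n).
\]
\item[\rm b)] For every flat manifold $S$ there is a manifold $X$ of dimension $n$, with ample canonical bundle, such that $\pi_1(X)\cong\pi_1(S)$ and $T^k(X)\cong A_k$ for $3\le k\le n$.
\item[\rm c)] For every $q\ge0$ there is a flat manifold $S$ with $H_1(S)\cong\Z^{2q}\oplus A_2$.
\end{enumerate}
\end{tm}

\begin{rmk}
Assertion a) is obtained by applying b) to the flat manifold given by c). We prove b) in \S\ref{proofb}, after the preparations in \S\ref{package} and \S\ref{low}. We prove c) in \S\ref{proofc}.
\end{rmk}

\begin{rmk}
For example, for every $n$ and every $2\le k\le n$, there is a projective $n$-fold whose only torsion is a single $\Z/2$ in each of the degrees $k$ and $2n+1-k$.
\end{rmk}

\begin{rmk}
The varieties we construct have infinite fundamental group, even when $H_1(X)=0$, and the method depends on this. We do not know whether $X$ can always be taken simply connected when $A_2=0$. We also make no assertion about the Betti numbers $b_2,\dots,b_n$.
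\end{rmk}

\begin{rmk}
({\bf Other ground fields}) By spreading out and specializing, $X$ can be taken to be defined over a number field. By smooth and proper base change, its reductions modulo almost all primes are smooth projective varieties over finite fields. For $2\le k\le n$ and $\ell$ different from the characteristic, their $k$-th geometric \'etale cohomology group with $\Z_\ell$-coefficients has torsion subgroup $A_k\otimes\Z_\ell$.
\end{rmk}

\section{Projective manifolds with prescribed torsion}

Up to the end of \S\ref{proofb}, we fix a flat manifold $S=B/G$, and we set
\[
\pi:=\pi_1(S),\qquad \Lambda:=\pi_1(B).
\]
The group $\Lambda$ is free abelian of rank at least two, and $r\Lambda$ is normal in $\pi$ for every $r\ge1$. For a subgroup $L\subseteq\Lambda$ of finite index, let $S_L\to S$ be the connected cover with group $L$. For a variety $Y$ over $S$, let $Y_L:=Y\times_SS_L$.

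\subsection{Changing the dimension without changing the torsion}\label{package}

\begin{df}\label{adm}
A manifold $Y$ with a map to $S$ is \emph{admissible} if there is an integer $r\ge1$ such that $Y_L$ is torsion free for every subgroup $L\subseteq r\Lambda$ of finite index. It is \emph{strict} if, in addition, $\pi_1(Y)\to\pi$ is injective and its image has finite index. Maps between admissible manifolds are understood to be maps over $S$.
\end{df}

The integer $r$ may be replaced by any multiple. The manifold $S$ is strict, because each $S_L$ is an abelian variety.

\begin{rmk}\label{strict}
Let $Y$ be strict, and identify $\pi_1(Y)$ with its image in $\pi$. Choose $r$ as in the definition, and such that $\Lambda_0:=r\Lambda\subseteq\pi_1(Y)$. For $L\subseteq\Lambda_0$ of finite index, let $Y(L)$ be the connected cover of $Y$ with group $L$. It is a component of $Y_L$, so it is torsion free. We set
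\[
Y_0:=Y(\Lambda_0).
\]
This manifold is again strict. Indeed, the components of $(Y_0)_L$ are of the form $Y(gLg^{-1})$ with $g\in\pi$, and $gLg^{-1}\subseteq\Lambda_0$.

If $\pi_1(Y)$ acts on a torsion free manifold $F$, then $\tw{Y}{F}$ is admissible. Indeed, the kernel of the action contains $r'\Lambda$ for some $r'$, and $\tw{Y}{F}_L\cong Y_L\times F$ whenever $L\subseteq r'\Lambda$.
\end{rmk}

\begin{lm}\label{deep}
Let $r,N\ge1$ and $s=r\cdot N!$. Every subgroup of $\pi/s\Lambda$ of order at most $N$ is contained in $r\Lambda/s\Lambda$.
\end{lm}

\begin{proof}
Put $\Lambda_0=r\Lambda$. Let $g\in\pi$ satisfy $g^j\in N!\,\Lambda_0$ for some $1\le j\le N$. We must show that $g\in\Lambda_0$.

Let $e$ be the order of $g$ in $\pi/\Lambda_0$, and let $v=g^e\in\Lambda_0$. Then $e$ divides $j$ and, in additive notation, $(j/e)v\in N!\,\Lambda_0$. Since $j$ divides $N!$, we have $v=ew$ with $w\in\Lambda_0$. Conjugation by $g$ fixes $v$. As $\Lambda_0$ is free abelian, it also fixes $w$. Hence $(gw^{-1})^e=1$ in $\pi$, and so $g=w$.
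\end{proof}

\begin{pr}\label{raise}
{\rm({\bf Raising the dimension})} Let $Y$ be admissible, and let $N,M\ge1$. There are an admissible manifold $W$ and a map $f:W\to Y$ such that:
\begin{enumerate}
\item[\rm i)] $f$ induces an isomorphism on $\pi_1$;
\item[\rm ii)] $T^k(W)\cong T^k(Y)$ for every $k\le N$;
\item[\rm iii)] there is a closed embedding $Y\times\PP^M\hookrightarrow W$ over $Y$.
\end{enumerate}
\end{pr}

\begin{proof}
Let $r$ be as in Definition \ref{adm}, and put $s=r\cdot N!$ and $\Gamma=\pi/s\Lambda$. The group $\Gamma$ acts freely on $\widetilde Y:=Y_{s\Lambda}$, with quotient $Y$. It acts on $F:=(\PP^M)^\Gamma$ by permuting the factors. Define
\[
W:=(\widetilde Y\times F)/\Gamma .
\]
This is a bundle over $Y$ with simply connected fiber, which gives i). The diagonal $\PP^M\subseteq F$ is fixed pointwise, which gives iii). For $L\subseteq s\Lambda$ we have $W_L\cong Y_L\times F$, so $W$ is admissible.

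To prove ii), we split $Rf_*\Z$. The device is the one used for wreath products and the Evens norm \cite{Ev63}. Let $\mathcal O_\gamma(1)$ be the pull-back to $F$ of the hyperplane bundle of the factor $\gamma\in\Gamma$, and let $\xi_\gamma$ be its first Chern class. The monomials $\xi^e=\prod_\gamma\xi_\gamma^{e_\gamma}$, with $e\in\{0,\dots,M\}^\Gamma$, form a basis of $H^*(F)$ that is permuted by $\Gamma$. Put $|e|=\sum_\gamma e_\gamma$, let $\Gamma_e$ be the stabilizer of $e$, and consider the cover
\[
p_e:\ Y^e:=\widetilde Y/\Gamma_e\longrightarrow Y .
\]
The vector bundle $\bigoplus_\gamma\mathcal O_\gamma(1)^{\oplus e_\gamma}$ on $F$ is $\Gamma_e$-equivariant. It therefore descends to $(\widetilde Y\times F)/\Gamma_e=W\times_YY^e$, and its top Chern class restricts to $\xi^e$ on the fibers. This class defines a map $\Z_{Y^e}[-2|e|]\to p_e^*Rf_*\Z$. Since $p_e$ is a finite covering map, $p_{e*}$ is left adjoint to $p_e^*$. Letting $e$ run through representatives of the $\Gamma$-orbits, we obtain a map
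\begin{equation}\label{split}
\bigoplus_e p_{e*}\Z_{Y^e}[-2|e|]\longrightarrow Rf_*\Z .
\end{equation}
On each stalk, the summand indexed by $e$ has a basis in bijection with the orbit of $e$, and this basis is sent to the monomials in that orbit. Thus (\ref{split}) is an isomorphism, and
\[
H^k(W)\cong\bigoplus_eH^{k-2|e|}(Y^e).
\]

The summand with $e=0$ is $H^k(Y)$. Let $k\le N$, and let $e\ne0$ satisfy $2|e|\le k$. The group $\Gamma_e$ acts freely on the nonempty set $\{\gamma: e_\gamma\ne0\}$, so its order is at most $|e|\le N$. By Lemma \ref{deep}, we have $\Gamma_e=L/s\Lambda$ with $L\subseteq r\Lambda$. Hence $Y^e=Y_L$ is torsion free, and ii) follows.
\end{proof}

\begin{cor}\label{resize}
Let $Y$ be admissible, and let $N\ge2$. There are an admissible manifold $X$ of dimension $N$, with ample canonical bundle, and a map $X\to Y$ inducing an isomorphism on $\pi_1$, such that $T^k(X)\cong T^k(Y)$ for every $k\le N$. If $T^N(Y)=0$, then also $T^{N+1}(X)=0$.
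\end{cor}

\begin{proof}
Take $W$ as in Proposition \ref{raise}, with $M>N$. Let $X\subseteq W$ be a general complete intersection of sufficiently ample divisors, of dimension $N$. Its canonical bundle is ample by adjunction. The assertions on $\pi_1$ and on $T^k$ for $k\le N$ follow from \ref{lef}, and (\ref{dual}) gives $T^{N+1}(X)\cong T^N(X)$.

It remains to check that $X$ is admissible. Let $L$ be such that $W_L$ is torsion free. Ample divisors pull back to ample divisors under a cover. By \ref{lef}, applied to each component of $W_L$, we get $T^k(X_L)=0$ for $k\le N$. By (\ref{dual}), $X_L$ is torsion free.
\end{proof}

\begin{cor}\label{shift}
Let $Z\to Y$ be a map of admissible manifolds, and let $j\ge2$. Assume that $T^i(Z)=0$ for every $i\le j+1$ with $i\ne j$. There are an admissible manifold $W'$ and a map $W'\to Y$ inducing an isomorphism on $\pi_1$, such that
\[
T^{j+2}(W')\cong T^{j+2}(Y)\oplus T^j(Z),
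\]
and $T^k(W')\cong T^k(Y)$ for every other $k\le j+3$.
\end{cor}

\begin{proof}
Embed $Z$ in $\PP^M$ with $M\ge\dim Z+2$, and take $W$ as in Proposition \ref{raise}, with $N=j+3$. We get closed embeddings $Z\hookrightarrow Y\times\PP^M\hookrightarrow W$ over $Y$, and $Z$ has codimension at least two in $W$. Let $W'$ be the blow-up of $W$ along $Z$. The assertions on $\pi_1$ and on the torsion follow from \ref{blow}. Since $W'_L$ is the blow-up of $W_L$ along $Z_L$, formula (\ref{blowup}) also shows that $W'$ is admissible.
\end{proof}

\subsection{Torsion in degrees two and three}\label{low}

\begin{lm}\label{jac}
For every finite abelian group $A$ there are an abelian variety $J$ and a group automorphism $\sigma$ of $J$ of finite order such that $H_1(J)_{\langle\sigma\rangle}\cong A$.
\end{lm}

\begin{proof}
By taking products, we may assume that $A=\Z/a$ with $a\ge2$. Put $m=a^2$, and let $C$ be the smooth projective model of the curve
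\[
y^m=x(x-1)^a .
\]
It is a cyclic branched cover of $\PP^1$ of degree $m$, with ramification indices $m,a,m$ over $0,1,\infty$. Let $\sigma$ generate its Galois group. The lifts of the powers of $\sigma$ to the universal cover of $C$ form the triangle group
\[
\Delta=\langle u,v,w\mid u^m=v^a=w^m=uvw=1\rangle ,
\]
whose abelianization is $\Z/a\oplus\Z/m$. Since $\sigma$ fixes the point above $0$, we also have $\Delta\cong\pi_1(C)\rtimes\langle\sigma\rangle$, whose abelianization is $H_1(C)_{\langle\sigma\rangle}\oplus\Z/m$. It follows that $H_1(C)_{\langle\sigma\rangle}\cong\Z/a$. Take $J$ to be the Jacobian of $C$.
\end{proof}

\begin{lm}\label{kill}
Let $Y$ be admissible. There are an admissible manifold $W$ with $T^3(W)=0$, and a map $f:W\to Y$ inducing an isomorphism on $\pi_1$.
\end{lm}

\begin{proof}
Let $\alpha_1,\dots,\alpha_t$ generate $T^3(Y)$. Let $P_1,\dots,P_t$ be as in \ref{sb}, and let $W$ be their fiber product over $Y$. The fibers of $f$ are products of projective spaces. Hence $\pi_1$ is unchanged, $R^if_*\Z=0$ for $i$ odd, and $R^2f_*\Z$ is the constant sheaf $\Z^t$.

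Consider the Leray spectral sequence. The kernel of $H^3(Y)\to H^3(W)$ is the image of $d_3:\Z^t\to H^3(Y)$. This image is finite, because the relative canonical classes of the $P_i$ span a subgroup of finite index in $\Z^t$ on which $d_3$ vanishes. It contains all the $\alpha_i$, so it equals $T^3(Y)$. Therefore $H^3(W)$ is an extension of a subgroup of $H^1(Y)^t$ by $H^3(Y)/T^3(Y)$, and it is torsion free.

Let $L$ be such that $Y_L$ is torsion free. For $W_L\to Y_L$, the corresponding differential $d_3$ has finite image, so it is zero. Thus the degree two classes of the fibers extend to $W_L$. They generate the cohomology of the fibers, and so $W_L$ is torsion free by the Leray--Hirsch theorem.
\end{proof}

To create torsion in degree three we use toric fibrations. The next lemma is an instance of the theory of flasque resolutions of Voskresenski\u{\i}, Endo--Miyata and Colliot-Th\'el\`ene--Sansuc; see \cite{CS77}.

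Let $\Lambda_0$ be a free abelian group of finite rank at least two, and let $a\ge2$. Let $\mathcal L$ be the set of subgroups $L\subseteq\Lambda_0$ with $\Lambda_0/L\cong\Z/a$. Define a lattice $N_a$ for $H:=\Lambda_0/a\Lambda_0$ by the exact sequence
\begin{equation}\label{na}
0\longrightarrow N_a\longrightarrow R:=\bigoplus_{L\in\mathcal L}\Z[\Lambda_0/L]\longrightarrow\Z\longrightarrow0,
\end{equation}
where the last map is the sum of the augmentations.

\begin{lm}\label{flasque}
There are a toric manifold $F_0$, with an action of $H$ having a fixed point, and permutation $H$-lattices $P$ and $P'$, such that
\[
H^2(F_0)\oplus P\cong N_a\oplus P' .
\]
\end{lm}

\begin{proof}
We first show that $(N_a)_K$ is torsion free for every subgroup $K\subseteq\Lambda_0$. From (\ref{na}) we get the exact sequence
\[
H_1(K;R)\longrightarrow H_1(K;\Z)=K\longrightarrow(N_a)_K\longrightarrow R_K ,
\]
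in which $R_K$ is free abelian. By Shapiro's lemma, the image of the first map is the sum of the subgroups $K\cap L$, for $L\in\mathcal L$. Since $\Lambda_0$ has rank at least two, each element of $K$ is killed by some surjection $z:\Lambda_0\to\Z$, and so it lies in $z^{-1}(a\Z)\in\mathcal L$. The first map is thus onto, and $(N_a)_K$ embeds in $R_K$.

It follows that, for every subgroup $K\subseteq H$,
\[
\Ext^1_{\Z[H]}(N_a,\Z[H/K])=\Ext^1_{\Z[K]}(N_a,\Z)=0,
\]
because the middle group is the cokernel of $\Hom((N_a)_K,\Q)\to\Hom((N_a)_K,\Q/\Z)$.

Choose an exact sequence $0\to M\to P\to N_a\to0$ with $P$ free of finite rank over $\Z[H]$. Let $F_0$ and $P'$ be attached to $M$ as in \ref{toric}, and let $Q$ be the push-out of $P\leftarrow M\to P'$. There are exact sequences
\[
0\to P'\to Q\to N_a\to0,\qquad 0\to P\to Q\to H^2(F_0)\to0 .
\]
The first splits by the vanishing just proved. The second splits because $\Ext^1_{\Z[H]}(H^2(F_0),\Z[H])=\Ext^1_\Z(H^2(F_0),\Z)=0$.
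\end{proof}

\begin{pr}\label{three}
{\rm({\bf Adding torsion in degree three})} Let $Y$ be strict, and let $A$ be a finite abelian group. There are an admissible manifold $W$ and a map $f:W\to Y$ inducing an isomorphism on $\pi_1$, such that
\[
T^3(W)\cong T^3(Y)\oplus A,\qquad T^4(W)\cong T^4(Y).
\]
\end{pr}

\begin{proof}
Such a $W$ is again strict. By iteration, we may therefore assume that $A=\Z/a$ with $a\ge2$. Let $\Lambda_0$, $Y_0$ and $Y(L)$ be as in Remark \ref{strict}, and let $F_0$ be as in Lemma \ref{flasque}. Define
\[
F:=\Ind_{\Lambda_0}^{\pi_1(Y)}F_0,\qquad W:=\tw{Y}{F}.
\]
The manifold $F$ is toric. Hence $W$ is admissible, and $\pi_1(W)=\pi_1(Y)$.

We compute the torsion of $H^i(Y;R^2f_*\Z)$ for $i=1,2$. By (\ref{shapiro}), this group is $H^i(Y_0;H^2(F_0))$. The cohomology of $Y_0$ with coefficients in a permutation lattice is a direct sum of groups $H^*(Y(L))$, so it is torsion free. By Lemma \ref{flasque}, the torsion in question is therefore that of $H^i(Y_0;N_a)$. From (\ref{na}) we get the exact sequence
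\[
\bigoplus_{L\in\mathcal L}H^{i-1}(Y(L))\xrightarrow{\ \mathrm{tr}\ }H^{i-1}(Y_0)\longrightarrow H^i(Y_0;N_a)\longrightarrow\bigoplus_{L\in\mathcal L}H^i(Y(L)),
\]
where $\mathrm{tr}$ is the sum of the transfer maps. The last term is torsion free.

For $i=1$, the image of $\mathrm{tr}$ is $a\Z\subseteq\Z$. So the torsion subgroup of $H^1(Y_0;N_a)$ is $\Z/a$.

For $i=2$, the map $\mathrm{tr}$ is onto. Indeed, $H^1(Y_0)=\Hom(\Lambda_0,\Z)$ is generated by the surjections $z:\Lambda_0\to\Z$. Given such a $z$, let $L=z^{-1}(a\Z)\in\mathcal L$. Then $z|_L=az'$ with $z'\in H^1(Y(L))$, and
\[
a\,\mathrm{tr}(z')=\mathrm{tr}(z|_L)=az ,
\]
so that $\mathrm{tr}(z')=z$. It follows that $H^2(Y_0;N_a)$ is torsion free.

We now use the Leray spectral sequence of $f$. Its odd rows vanish. Since $F$ has a fixed point, $f$ has a section. Thus no differential hits the bottom row, and $H^*(Y)$ is a direct summand of $H^*(W)$. We obtain
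\[
H^3(W)\cong H^3(Y)\oplus H^1(Y;R^2f_*\Z),\qquad H^4(W)\cong H^4(Y)\oplus U ,
\]
where $U$ is an extension of a subgroup of $H^0(Y;R^4f_*\Z)\subseteq H^4(F)$ by $H^2(Y;R^2f_*\Z)$. Both of these groups are torsion free, and the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}.b on torsion in degrees at least three}\label{proofb}

We first construct the centers that are to be blown up.

\begin{lm}\label{centers}
Let $Y$ be strict, let $j\ge2$, and let $A$ be a finite abelian group. There are an admissible manifold $Z$ and a map $Z\to Y$ such that $T^j(Z)\cong A$, and $T^i(Z)=0$ for every other $i\le j+1$.
\end{lm}

\begin{proof}
Let $Y_0\to Y$ be the cover of Remark \ref{strict}. It is strict and torsion free, and $\pi_1(Y_0)=\Lambda_0$. We construct $Z$ together with a map to $Y_0$, by induction on $j$.

Let $j=2$. Take $J$ and $\sigma$ as in Lemma \ref{jac}, and let $\Lambda_0$ act on $J$ through a surjection onto $\langle\sigma\rangle$. By Remark \ref{strict}, $\tw{Y_0}{J}$ is admissible. By (\ref{hone}), its first homology group is $\Lambda_0\oplus A$. Lemma \ref{kill}, applied to $\tw{Y_0}{J}$, gives a manifold $Z$ with $T^2(Z)\cong A$ and $T^3(Z)=0$.

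For $j=3$, apply Proposition \ref{three} to $Y_0$.

Finally, if $Z\to Y_0$ has the required properties for $j$, then Corollary \ref{shift} produces a manifold over $Y_0$ that has them for $j+2$.
\end{proof}

\begin{pr}\label{steps}
For every $2\le k\le n$ there is an admissible manifold $Y^{(k)}$ such that $\pi_1(Y^{(k)})\to\pi$ is an isomorphism, and
\[
T^i(Y^{(k)})\cong A_i\quad(3\le i\le k),\qquad T^{k+1}(Y^{(k)})=0 .
\]
\end{pr}

\begin{proof}
For $k=2$, apply Lemma \ref{kill} to $S$.

Let $k\ge3$, and assume that $Y^{(k-1)}$ has been constructed. Since $T^k(Y^{(k-1)})=0$, Corollary \ref{resize} with $N=k$ gives an admissible manifold $Y$, with fundamental group $\pi$, such that
\[
T^i(Y)\cong A_i\quad(3\le i<k),\qquad T^k(Y)=T^{k+1}(Y)=0 .
\]
If $k=3$, apply Proposition \ref{three} to $Y$ and $A_3$. If $k\ge4$, take $Z\to Y$ as in Lemma \ref{centers}, with $j=k-2$ and $A=A_k$, and apply Corollary \ref{shift}. In both cases the group $A_k$ is added to the torsion in degree $k$. The fundamental group, and the torsion in the other degrees up to $k+1$, are unchanged.
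\end{proof}

Theorem \ref{main}.b follows by applying Corollary \ref{resize}, with $N=n$, to $Y^{(n)}$. \qed

\subsection{Proof of Theorem \ref{main}.c on flat manifolds}\label{proofc}

Every finite group is the holonomy group of a flat Riemannian manifold \cite{AK57}, and perfect space groups are studied in \cite{HP89}. We need a projective example, for which we give a direct argument.

\begin{lm}\label{perfect}
There is a flat manifold $S_*$ with $H_1(S_*)=0$.
\end{lm}

\begin{proof}
Let $G$ be a nontrivial finite perfect group, and let $E$ be an elliptic curve. Let each cyclic subgroup $C\subseteq G$ act freely on $E$ by translations. Evaluation at $1\in G$ is a $C$-equivariant map $\Ind_C^GE\to E$, so $C$ acts freely on $\Ind_C^GE$. Hence $G$ acts freely on the abelian variety
\[
B=\prod_C\Ind_C^GE .
\]
Write $B=V/\Lambda$. The group $\pi=\pi_1(B/G)$ is an extension of $G$ by $\Lambda$, and it acts freely on $V$ by complex affine maps.

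Let $I\subseteq\Z[G]$ be the augmentation ideal. Since $G$ is perfect, $I^2=I$. Using the linear action of $G$, put $\Lambda'=I\Lambda$ and $V'=IV$. Then $V'$ is a complex subspace of $V$. It is nonzero, because the nonabelian group $G$ cannot act freely on $B$ by translations. The quotient $V'/\Lambda'$ is a complex torus isogenous to a subtorus of $B$, so it is an abelian variety.

Let $\pi'=[\pi,\pi]$. This group surjects onto $G$, and contains $[\pi,\Lambda]=\Lambda'$. The group $\pi/\Lambda'$ is a central extension of the finite perfect group $G$. Its commutator subgroup $\pi'/\Lambda'$ is therefore perfect, and finite by Schur's theorem. Moreover,
\[
\Lambda'=I\Lambda'=[\pi',\Lambda']\subseteq[\pi',\pi'] .
\]
Hence $\pi'$ is perfect.

The group $\pi$ acts on $V/V'$ by translations, so $\pi'$ preserves $V'$. The finite group $\pi'/\Lambda'$ acts freely on $V'/\Lambda'$. Thus $S_*=V'/\pi'$ is a flat manifold with fundamental group $\pi'$.
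\end{proof}

\begin{proof}[Proof of Theorem \ref{main}.c]
Keep the notation $S_*,\pi',\Lambda',E$ of the preceding proof. Take $J$ and $\sigma$ as in Lemma \ref{jac}, for the group $A_2$. Let $\Lambda'$ act on $J$ through a surjection onto $\langle\sigma\rangle$, and set
\[
F:=\Ind_{\Lambda'}^{\pi'}J,\qquad S:=\tw{S_*}{F}\times E^q .
\]
For a suitable $r\ge1$, the group $r\Lambda'$ acts trivially on $F$. Then $S$ is the quotient of the abelian variety $(V'/r\Lambda')\times F\times E^q$ by a free action of $\pi'/r\Lambda'$, so it is a flat manifold. The origin of $F$ is a fixed point. By (\ref{hone}) and \ref{induction},
\[
H_1(S)\cong H_1(S_*)\oplus H_1(J)_{\langle\sigma\rangle}\oplus\Z^{2q}\cong A_2\oplus\Z^{2q}. \qedhere
\]
\end{proof}

\end{document}
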